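# Linearized self-forces for branes beyond the leading divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which ultraviolet divergences of the linearized self-force on a Nambu–Goto $p$-brane can be cancelled or absorbed, at every order in the curvature and in every codimension $d\ge2$, for arbitrary gravitational, dilatonic and $(p+1)$-form couplings. Complete cancellation is possible only for $d\le5$, and we give the quartic curvature counterterm that prevents it in higher codimension. For $p\ge1$ and even $d\ge6$, the logarithmic divergence cannot be absorbed even by redefining the position of the brane, with one exception: a family of strings in ten dimensions that includes the fundamental string. For type II Dirac–Born–Infeld branes with arbitrary varying flux, the self-force is finite when $4\le p\le7$. The D3-brane has a single, logarithmic, divergence, which we compute to all orders in the flux.

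## I. Introduction

This article extends the classical renormalization of a self-interacting brane from its leading divergence to the whole series of subleading ones. The prototype is Dirac's renormalization of the electron mass [1]. For strings in four dimensions the analogous effect is a change of tension, which vanishes for the couplings of superstring theory [2–4].

Battye, Carter and Mennim [5] used the gradient formula of [6] to obtain the leading divergence for a brane of any dimension coupled to linearized gravity, a dilaton and form fields. For a Nambu–Goto (NG) brane it renormalizes the tension, and one condition on the couplings cancels it. In codimension $d\ge4$, however, there are further divergences, which involve the curvature of the worldsheet.

Such terms are familiar for particles in higher dimensions [7,8]. For branes, the closest earlier work is that of Kazinski and Sharapov [9]. They gave a covariant regularization, proved that all the divergences derive from a Lagrangian, and found relations among the couplings for which divergences cancel. Lechner [10] used the same kind of regularization to renormalize the energy-momentum of uniformly moving branes and strings. We rederive the Lagrangian property in the form we need. We claim no novelty for it, or for the conditions that cancel the two leading NG divergences, which are the usual BPS relations [11].

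The leading divergent force vanishes on freely moving branes, as was stressed in [4]. This raises the question of which divergences require new terms in the action, and which can be absorbed by redefining the position of the brane. We answer it at every order and for all couplings. The result, Eq. (31), and the explicit counterterm (18) are, to our knowledge, new.

We also treat the Dirac–Born–Infeld (DBI) action, an application proposed in [5]. The static force between flat D-branes is known to vanish to fourth order in their relative velocity, angle or flux [12]. We show that the same cancellation controls the retarded self-force on one curved D-brane with varying flux.

Sections II–IV set up the expansion, Section V treats NG branes, and Section VI treats DBI branes.

## II. Two-point worldsheet geometry

Let $X^\mu(\sigma)$ be a smooth, oriented, embedded timelike worldsheet of dimension $m=p+1$ in $n$-dimensional Minkowski space, with mostly positive signature and codimension $d=n-m\ge2$. Its induced metric is $\gamma_{ab}$, its measure is $d\Sigma$, and its unit tangent $m$-vector is $\mathcal E$. The tangential and orthogonal projectors are $\eta^{\mu\nu}$ and $\perp^{\mu\nu}$. The second fundamental tensor is $K_{ab}{}^\mu=\nabla_a\nabla_bX^\mu$, with trace $K^\mu$. A dot denotes contraction of spacetime indices.

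Quantities at a second point carry a prime, and $z=X-X'$. The relative tilt of the two tangent spaces is measured by

$$S_{ab}=\perp'_{\mu\nu}\,\partial_aX^\mu\,\partial_bX^\nu .\tag{1}$$

If $M$ is the matrix of scalar products of orthonormal tangent frames at the two points, then $1-S=MM^T$, with indices raised by the Lorentz metric. For neighbouring points this gives

$$\eta^{\mu\nu}\eta'_{\mu\nu}=m-\operatorname{tr}S,\qquad \frac{\mathcal E\cdot\mathcal E'}{m!}=-\det(1-S)^{1/2}.\tag{2}$$

Near $X$ the worldsheet is a graph over its tangent space, $X'=X+(y,f(y))$, with $f=\frac12K_{ab}y^ay^b+O(y^3)$. In these coordinates

$$\begin{aligned}S_{ab}&=K_{ac}\cdot K_{bd}\,y^cy^d+O(y^3),\\ z^2&=y^2+\tfrac14|K_{ab}y^ay^b|^2+O(y^5),\\ d\Sigma'&=\big(1+\tfrac12\operatorname{tr}S+O(y^3)\big)d^my .\end{aligned}\tag{3}$$

## III. Linearized interactions

The brane couples to bulk fields $\Phi^A$ through $\int j_A\Phi^A\,d\Sigma$. In the de Donder and Lorenz gauges, which we use throughout, the field equations are $\Box\Phi^A=-Z^{AB}\hat\jmath_B$. Here $\hat\jmath_B$ is the distributional source and $Z^{AB}$ is constant and symmetric. The self-interaction is governed by the symmetric kernel

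$$N(\sigma,\sigma')=j_AZ^{AB}j'_B .\tag{4}$$

For an NG brane of tension $\mathcal T$ and $m$-form charge $\bar\kappa$, the sources are $T^{\mu\nu}=-\mathcal T\eta^{\mu\nu}$, its trace, and $\bar\kappa\mathcal E$. The field equations of [5] give

$$N=c_G\Big(\eta^{\mu\nu}\eta'_{\mu\nu}-\frac{m^2}{n-2}\Big)+c_D+c_F\frac{\mathcal E\cdot\mathcal E'}{m!}.\tag{5}$$

In terms of the mass scales used there, and the area $\Omega$ of the unit $(n-2)$-sphere,

$$c_G=(n-2)\Omega M_G^{2-n}\mathcal T^2,\qquad c_D=m^2\Omega M_D^{2-n}\mathcal T^2,\qquad c_F=\Omega M_{[m]}^{2m+2-n}\bar\kappa^2 .$$

We assume only that these three constants are non-negative and not all zero. By (2),

$$N=N_0+N_1\operatorname{tr}S+\frac{c_F}{8}\big[2\operatorname{tr}S^2-(\operatorname{tr}S)^2\big]+O(S^3),\tag{6}$$

where

$$N_0=\frac{m(d-2)}{n-2}\,c_G+c_D-c_F,\qquad N_1=\frac{c_F}{2}-c_G .\tag{7}$$

## IV. Regularized self-force and action renormalization

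As in [9,10], we regularize the retarded Green function by moving its singularity inside the light cone:

$$G^{(n)}_\epsilon(z)=\theta(z^0)\,\frac{(-z^2-\epsilon^2)_+^{1-n/2}}{2\pi^{n/2-1}\,\Gamma(2-n/2)} .\tag{8}$$

The distribution is defined by analytic continuation in $n$, and it obeys

$$\partial_\mu G^{(n)}_\epsilon=-2\pi z_\mu G^{(n+2)}_\epsilon .\tag{9}$$

Since only short distances concern us, we multiply the sources by a smooth cut-off of compact support, equal to one in the region where the force is evaluated.

Consider $\int G^{(n)}_\epsilon\varphi\,d\Sigma'$ for smooth $\varphi$ of compact support. A non-zero null vector cannot be normal to a timelike worldsheet. Hence $z^2$ has non-zero gradient wherever it vanishes with $\sigma'\neq\sigma$, and these points give a finite limit as $\epsilon\to0$.

Near $\sigma$, the Morse lemma provides coordinates $\bar y$ in which $z^2=\bar y^2$ exactly and $d\Sigma'=\rho\,d^m\bar y$. The integral is then the exact retarded field at distance $\epsilon$ from a *flat* brane with source $\rho\varphi$. Its Fourier multiplier is

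$$(2\pi)^{-d/2}(\lambda/\epsilon)^\nu\,\mathsf K_\nu(\lambda\epsilon),\qquad \nu=\frac d2-1,\qquad\lambda^2=q_aq^a,\quad\operatorname{Re}\lambda>0,$$

where $\mathsf K_\nu$ is the modified Bessel function and $q^0$ has a fixed positive imaginary part.

On this contour $|\lambda|$ is bounded below and the transform of $\rho\varphi$ decreases rapidly. Once the terms of the Bessel series that diverge as $\epsilon\to0$ are subtracted, the remainder converges pointwise and is bounded by a multiple of $|\lambda|^{2\nu}(1+|\ln|\lambda||)$. Dominated convergence gives

$$\int G^{(n)}_\epsilon\varphi\,d\Sigma'=\sum_{0\le k\le\nu}F_k\,\mathcal D_k\varphi+\text{convergent terms},\qquad \mathcal D_k\varphi=\frac{1}{k!}\Box_{\bar y}^k(\rho\varphi)\Big|_{\bar y=0}.\tag{10}$$

The regularization factors are

$$F_k=\frac{\Gamma(\nu-k)}{4^{k+1}\pi^{d/2}}\,\epsilon^{2k-2\nu}\quad(k<\nu),\qquad F_\nu=\frac{2}{(4\pi)^{d/2}}\ln\frac{\ell}{\epsilon}\quad(d\text{ even}),\tag{11}$$

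with $\ell$ an arbitrary length. The expansion is locally uniform in $\sigma$ and in smooth deformations of the brane.

The operators $\mathcal D_k$ have the generating function

$$\sum_k\tau^k\mathcal D_k\varphi=(4\pi\tau)^{-m/2}\int e^{-z^2/4\tau}\varphi\,d\Sigma' .\tag{12}$$

The right side means the formal Gaussian expansion about $\sigma'=\sigma$, normalized to begin with $\varphi(\sigma)$. For imaginary $\tau$ this is the stationary phase expansion [13]. It may therefore be differentiated with respect to parameters, and evaluated in any coordinates by Wick's rule with $\langle y^ay^b\rangle=2\tau\gamma^{ab}$.

The force on the embedding, or on an internal field, is the variation of $\int j_A\Phi^Ad\Sigma$ at fixed $\Phi^A$. It is linear in $\Phi^A$ and $\partial_\mu\Phi^A$, so (9) and (10) determine all its divergences. These are the same for the advanced Green function, since the $\mathcal D_k$ do not depend on a time orientation. We may therefore compute them with the half-sum $\bar G_\epsilon$, for which the force is exactly the variation of $\frac12\iint\bar G_\epsilon N\,d\Sigma\,d\Sigma'$.

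Integrate this identity along a one-parameter deformation and compare the coefficients of each power of $\epsilon$ and of $\ln\epsilon$. It follows that the divergent part of the retarded self-force is the variation of

$$\mathcal I_{\rm div}=\frac12\sum_{0\le k\le d/2-1}F_k\int L_k\,d\Sigma,\qquad L_k=\mathcal D_kN(\sigma,\cdot).\tag{13}$$

Since $\mathcal D_k$ has order $2k$, a kernel that vanishes to fourth order at coincidence has $L_0=L_1=0$.

## V. Nambu–Goto branes

For the kernel (5), $L_k$ is a sum of complete contractions of $K_{ab}$ and its covariant derivatives, of dimension (length)$^{-2k}$.

### A. Lowest counterterms and previously derived cases

The Wick averages needed in (3) are

$$\langle\operatorname{tr}S\rangle=2\tau K_{ab}\cdot K^{ab}+O(\tau^2),\qquad \big\langle|K_{ab}y^ay^b|^2\big\rangle=4\tau^2(K\cdot K+2K_{ab}\cdot K^{ab}).$$

Equations (6) and (12) then give

$$L_0=N_0,\qquad L_1=\tfrac12(N_0+4N_1)\,K_{ab}\cdot K^{ab}-\tfrac14N_0\,K\cdot K .\tag{14}$$

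The first is the tension renormalization of [5], whose regularization factor corresponds to $(n-2)\Omega F_0$. For a particle with only an electric charge the second is $\frac34c_FK\cdot K$, the rigidity term of [7].

The force from $L_0$ is proportional to $N_0K^\mu$. If $N_0=0$, the force from $L_1$ has a linear part proportional to $N_1\Box^2f$. Both therefore vanish on all worldsheets exactly when $N_0=N_1=0$, that is, when

$$c_F=2c_G,\qquad c_D=\frac{4-(p-1)(d-4)}{n-2}\,c_G .\tag{15}$$

These are the BPS relations. They require $c_G>0$, and the kernel becomes

$$N=\tfrac14c_G\big[2\operatorname{tr}S^2-(\operatorname{tr}S)^2\big]+O(S^3).\tag{16}$$

Write $Z_{ab}=K_{ac}\cdot K_b{}^c$. To order $\tau^2$, the three Wick pairings give

$$\begin{aligned}\langle(\operatorname{tr}S)^2\rangle&=4\tau^2\big[(Z^a{}_a)^2+2Z_{ab}Z^{ab}\big],\\ \langle\operatorname{tr}S^2\rangle&=4\tau^2\big[Z_{ab}Z^{ab}+(K_{ac}\cdot K_{bd})(K^{ac}\cdot K^{bd}+K^{ad}\cdot K^{bc})\big].\end{aligned}\tag{17}$$

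The first surviving counterterm is therefore

$$L_2=c_G\Big[2(K_{ac}\cdot K_{bd})(K^{ac}\cdot K^{bd}+K^{ad}\cdot K^{bc})-(K_{ab}\cdot K^{ab})^2\Big].\tag{18}$$

On worldsheets bent along only one direction this is $3c_G(K\cdot K)^2$, whose variation does not vanish.

We conclude that the regularized self-force converges on every worldsheet in exactly two cases: $d=2,3$ with $N_0=0$, and $d=4,5$ with (15). **No choice of couplings makes it converge for $d\ge6$.**

### B. Removable counterterms

A non-zero counterterm need not require a new coupling. We call $L_k$ *removable* if it is the sum of a Lagrangian with vanishing variation and a term $Y_\mu K^\mu$, where $Y^\mu$ is a covariant polynomial in the curvature and its derivatives. A displacement $\delta X$ changes the NG action by $\mathcal T\int\delta X\cdot K\,d\Sigma$, so such a term is absorbed, to first order in the couplings, by $\delta X=-F_kY/2\mathcal T$.

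For $p=0$ every $L_k$ with $k\ge1$ is removable, because $K^\mu$ is the only curvature. From now on $p\ge1$ and $1\le k\le d/2-1$, so that $d\ge4$.

To obtain an obstruction, write $X=(\sigma,f(\sigma))$ over a fixed plane, with $d\Sigma=w\,d^m\sigma$, and take

$$f=\sum_{i=1}^4\lambda_i\,e_i\,e^{iq_i\cdot\sigma},\qquad q_i^2=0,\qquad\sum_iq_i=0 .$$

Choose transverse unit polarizations with $e_1=e_2$ orthogonal to $e_3=e_4$. Put $s=-2q_1\cdot q_2$, $t=-2q_1\cdot q_3$ and $u=-2q_1\cdot q_4$, so that $s+t+u=0$. Let $\mathcal A_k$ be the coefficient of $\lambda_1\lambda_2\lambda_3\lambda_4$ in $wL_k$.

If $L_k$ is removable, then $\mathcal A_k=0$. Indeed, the quartic part of a Lagrangian with vanishing variation is a total derivative, and the total momentum is zero. Also, on these waves $K^\mu=O(f^3)$, while $Y^\mu=O(f^2)$ because its linear part is a polynomial in $\Box$ acting on $\Box f$.

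By (12),

$$\sum_k\tau^kwL_k=e^{\tau\Box'}\Big[ww'N\,e^{-|f-f'|^2/4\tau}\Big]_{\sigma'=\sigma}.\tag{19}$$

When zero, one, three or four of the waves sit at the primed point, their total momentum has zero square and $e^{\tau\Box'}$ acts trivially. Such terms contain no positive powers of $\tau$. We therefore need only the terms quadratic in both $f$ and $f'$.

Put $P_a=\partial_af$, $Q_a=\partial'_af'$ and $P^2=P_a\cdot P^a$. Let $g^{ab}$ be the flat metric of the plane and $I,J$ transverse indices. Through second order,

$$w=1+\tfrac12P^2,\qquad w\eta^{ab}=wg^{ab}-P^a\cdot P^b,\qquad w\eta^{aI}=P^{aI},\qquad w\eta^{IJ}=P_a^IP^{aJ}.$$

Using (2) and (6), the required terms in the bracket of (19) that multiply $N_0$ are

$$\frac{P^2Q^2}{4}-\frac{P^2f'^2+f^2Q^2}{8\tau}+\frac{f^2f'^2+2(f\cdot f')^2}{16\tau^2},\tag{20}$$

and those that multiply $-N_1$ are

$$(P_a\cdot P_b)(Q^a\cdot Q^b)+(P_a\cdot Q_b)(P^a\cdot Q^b)-P^2Q^2+\frac{P^2f'^2+f^2Q^2+4(f\cdot f')(P_a\cdot Q^a)}{4\tau}.\tag{21}$$

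Summing over assignments of the four waves gives

$$f^2f'^2\mapsto8e^{\tau s},\qquad(f\cdot f')^2\mapsto4(e^{\tau t}+e^{\tau u}),$$

and each contracted pair of derivatives supplies a factor $-q_i\cdot q_j$.

In the last term of (6) we may put $S_{ab}=(P-Q)_a\cdot(P-Q)_b$. With $Q$ omitted, $2\operatorname{tr}S^2-(\operatorname{tr}S)^2$ would give $2(t^2+u^2-s^2)=-4tu$. The six ways of placing two waves at the primed point multiply this by $2W$, where $W=e^{\tau s}+e^{\tau t}+e^{\tau u}$.

Thus $\mathcal A_k$, for $k\ge1$, is the coefficient of $\tau^k$ in

$$\begin{aligned}&\frac{N_0}{2\tau^2}\Big[(1-\tau s)^2e^{\tau s}+e^{\tau t}+e^{\tau u}\Big]-c_F\,tu\,W\\ &\qquad-N_1\Big[(t^2+u^2-2s^2)e^{\tau s}+t^2e^{\tau t}+u^2e^{\tau u}+\frac{2s}{\tau}W\Big].\end{aligned}\tag{22}$$

As a check, the BPS couplings give $\mathcal A_2=-c_G\,tu(s^2+t^2+u^2)$, which also follows directly from (18).

For $p\ge2$ the variables $s$ and $t$ are independent. For $p=1$ we have $stu=0$, but both $t=0$, $s\neq0$ and $s=0$, $t\ne0$ are available. There are three cases.

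*The case $k=1$.* Here $\mathcal A_1=\frac14(N_0+4N_1)stu$. For $p\ge2$, removability therefore requires

$$N_0+4N_1=0,\qquad\text{that is,}\qquad c_D+c_F=\Big[4-\frac{m(d-2)}{n-2}\Big]c_G .\tag{23}$$

By (14) this is also sufficient. For $p=1$, $L_1$ is always removable, because $K_{ab}\cdot K^{ab}=K\cdot K-R$ and the intrinsic curvature $R$ has vanishing variation.

*Even $k\ge2$.* Equation (22) gives

$$\mathcal A_k\big|_{t=0}=\frac{k(k+1)N_0}{2(k+2)!}\,s^{k+2},\qquad \mathcal A_k\big|_{s=0}=\Big[\frac{N_0}{(k+2)!}+\frac{2c_G+c_F}{k!}\Big]t^{k+2}.\tag{24}$$

If both vanish, then $N_0=c_G=c_F=0$, and hence $c_D=0$. So $L_k$ is not removable for any $p\ge1$.

*Odd $k\ge3$.* As a polynomial in $s$ and $tu$,

$$\mathcal A_k=\frac{(k-1)(N_0+4N_1)}{2(k+1)!}\,s^{k+2}+\Big[\frac{N_0}{2(k+1)!}-\frac{(k-2)N_1}{k!}\Big]s^k\,tu+O(t^2u^2).\tag{25}$$

For $p\ge2$, removability requires both displayed coefficients to vanish, which forces $N_0=N_1=0$. What remains of $\mathcal A_k$ is $-c_Ftu(s^k+t^k+u^k)/k!$. This is non-zero because $c_F=2c_G>0$, so $L_k$ is not removable. For $p=1$, Eq. (25) shows only that (23) is necessary.

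### C. Strings

It remains to treat $p=1$ and odd $k\ge3$, assuming (23). A free string is $X=X_+(\sigma^+)+X_-(\sigma^-)$, with null tangents $a=\partial_+X$ and $b=\partial_-X$. Its measure is $|a\cdot b|\,d^2\sigma$, and $\eta^{\mu\nu}=2a^{(\mu}b^{\nu)}/a\cdot b$.

Put $\alpha=2c_G+c_F$ and $\beta=2c_G-c_F$. Condition (23) reads $N_0=2\beta$. It follows that $|N_0|\le2\alpha$, and that $\alpha>0$, since otherwise all three couplings would vanish. The kernel (5) becomes

$$N\,d\Sigma\,d\Sigma'=\Big\{\alpha(a\cdot a')(b\cdot b')+\beta\big[(a\cdot b')(a'\cdot b)+(a\cdot b)(a'\cdot b')\big]\Big\}d^2\sigma\,d^2\sigma' .\tag{26}$$

A removable $L_k$ has zero mean on every free motion that is a small periodic perturbation of a plane. This is because $Y\cdot K$ vanishes there, while a Lagrangian with vanishing variation has the same integral over a period cell as it has on the plane.

*Odd $k\ge5$.* Take the helical solution

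$$X_\pm=\ell_\pm\sigma^\pm+r_\pm n_\pm(\sigma^\pm),$$

where $n_\pm$ are unit vectors rotating at unit rate in two orthogonal transverse planes. The longitudinal vectors obey $\ell_\pm^2=-r_\pm^2$ and $\ell_+\cdot\ell_-=-2$. Let $\xi,\zeta$ be the differences of $\sigma^+,\sigma^-$ between the two points, and put $h(\xi)=\xi^2-2+2\cos\xi$. With dots over $h$ denoting derivatives,

$$z^2=-4\xi\zeta-r_+^2h(\xi)-r_-^2h(\zeta),\qquad N=N_0+\frac{\alpha}{16}r_+^2r_-^2\,\ddot h(\xi)\ddot h(\zeta).\tag{27}$$

The Wick rule is $\langle\xi^i\zeta^j\rangle=\delta_{ij}\,j!\,(-\tau)^j$. Thus $L_k$ is constant on the worldsheet and polynomial in $r_\pm^2$. Its $r_+^4r_-^2$ coefficient is the coefficient of $\tau^k$ in

$$\frac{\alpha}{64\tau}\big\langle(h\ddot h)(\xi)\,\ddot h(\zeta)\big\rangle+\frac{N_0}{128\tau^3}\big\langle h(\xi)^2h(\zeta)\big\rangle .$$

For even $j\ge6$, the $j$th derivatives at zero of $h$, $\ddot h$, $h\ddot h$ and $h^2$ are $(-1)^{j/2}$ times, respectively,

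$$2,\qquad-2,\qquad 2j(j-1)+8-2^{j+1},\qquad2^{j+1}-4j(j-1)-8 .$$

Taking $j=k+1$ in the first average and $j=k+3$ in the second, we obtain

$$\frac{1}{16(k+1)!}\left\{\alpha\big[2^{k+1}-k(k+1)-4\big]+N_0\,\frac{2^{k+2}-(k+2)(k+3)-2}{(k+2)(k+3)}\right\}.\tag{28}$$

For $k\ge5$ the factor multiplying $\alpha$ exceeds $2^{k-1}$, and the factor multiplying $N_0$ lies between $0$ and $2^k/14$. Since $|N_0|\le2\alpha$, expression (28) is positive. Hence $L_k$ is not removable.

*The case $k=3$.* We first show that $L_3$ has zero mean on every periodic free motion. Integrate (12) over a period cell, using as variables the coordinate midpoint and the differences $\xi,\zeta$. Write $z=z_++z_-$, with $z_\pm=X_\pm-X'_\pm$. Then:

- The brace in (26) is even in $\xi$ and in $\zeta$ separately.
- $z_+^2$ is even in $\xi$ and is $O(\xi^4)$, and likewise $z_-^2$ in $\zeta$.
- $z_+\cdot z_-=\xi\zeta\,[\,a\cdot b+\chi(\xi^2,\zeta^2)\,]$, with $a\cdot b$ taken at the midpoint and $\chi(0,0)=0$.

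Expand $e^{-z^2/4\tau}$ about its Gaussian part. Consider a term with $l$ factors $\xi\zeta\chi/\tau$ and $j_\pm$ factors $z_\pm^2/\tau$, and put $j=j_++j_-$. Only monomials $\xi^i\zeta^i$ survive the average, and they contribute at order $k=i-l-j$. By the properties just listed, $i-l$ is even and at least $4\max(j_+,j_-)$.

For $k=3$ this makes $j$ odd, and $j\ge3$ would give $k\ge j+2\ge5$. So $j=1$, and by symmetry we may take $j_+=1$. Then $i-l=4$ is exhausted by the leading $\xi^4$ term of $z_+^2$, so both $\chi$ and the brace in (26) are evaluated at $\xi=0$.

The brace is then $2\beta(a\cdot b)(a\cdot b')$. At fixed $\sigma^+$ introduce $v=a\cdot X_-(\sigma^-)$, which is monotonic because $a\cdot b\ne0$. The remaining integral is proportional to

$$\oint dv\int d(v-v')\,d\xi\;\xi^4\,e^{-\xi(v-v')/2\tau}.\tag{29}$$

Its Gaussian expansion vanishes, since there is no factor $v-v'$ to contract with $\xi^4$. The mean of $L_3$ is therefore zero.

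To deduce removability, work modulo terms containing $K^\mu$. In a null frame put $U=K_{++}$ and $V=K_{--}$. The Codazzi equations give $\nabla_-U=\nabla_+V=0$, and commutators of derivatives produce two extra factors of $U,V$. Write $\dot U=\nabla_+U$ and $\dot V=\nabla_-V$. The boost-invariant contractions of dimension six are spanned by

$$\ddot U\cdot\ddot V,\qquad(U\cdot\dot U)(V\cdot\dot V),\qquad(\dot U\cdot V)(U\cdot\dot V),$$

together with

$$I_1=(U\cdot V)(\dot U\cdot\dot V),\qquad I_2=(U\cdot V)^3,\qquad I_3=(U\cdot V)\,U^2V^2 .\tag{30}$$

The divergences $\nabla_+(\dot U\cdot\ddot V)$, $\nabla_+(U^2\,V\cdot\dot V)$ and $\nabla_+[(U\cdot V)(U\cdot\dot V)]$ eliminate the first three. So $L_3$ reduces to a combination of $I_1,I_2,I_3$ with zero mean.

At leading order in the amplitude, $U(\sigma^+)$ and $V(\sigma^-)$ are arbitrary periodic functions of zero mean. Take them to be the same function, with values in a transverse plane identified with $\mathbb C$.

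1. The choice $e^{i\sigma}$ gives $I_1$ a non-zero mean at fourth order, so its coefficient vanishes.
2. The choice $e^{i\sigma}+e^{-2i\sigma}$ gives a non-zero mean at sixth order to $I_2$ but not to $I_3$, so the coefficient of $I_2$ vanishes.
3. The choice $\cos\sigma+\cos2\sigma$ gives $I_3$ a non-zero mean, so its coefficient vanishes too.

Thus $L_3$ is a divergence plus terms containing $K^\mu$, and it is removable.

### D. The complete classification

Collecting these cases, for $p\ge1$, non-negative couplings not all zero, and $1\le k\le d/2-1$, we have

$$\boxed{\begin{aligned}&L_1\text{ is removable if and only if }p=1\text{ or }N_0+4N_1=0;\\ &L_3\text{ is removable if and only if }p=1\text{ and }N_0+4N_1=0;\\ &\text{no other }L_k\text{ is removable.}\end{aligned}}\tag{31}$$

Renormalizing the tension and redefining the position therefore absorb all the divergences exactly when $d\le3$, or when $d=4,5$ and either $p=1$ or (23) holds.

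The logarithm multiplies $L_{d/2-1}$. **In even codimension $d\ge6$ it is removable only for $p=1$ and $n=10$, with $c_D+c_F=\frac52c_G$.** The fundamental string has $c_F=2c_G$ and $c_D=\frac12c_G$, and so belongs to this family.

The standard branes of ten- and eleven-dimensional supergravity obey (15). Treated as NG branes with a single form field, they have the following divergences.

| Brane | $d$ | Divergences |
|---|---|---|
| D7, D6, D5, NS5, D4, M5 | 2 to 5 | none |
| D3 | 6 | logarithm, not removable |
| D2 | 7 | $\epsilon^{-1}$, not removable |
| M2 | 8 | $\epsilon^{-2}$ and logarithm, neither removable |
| F1, D1 | 8 | $\epsilon^{-2}$, not removable; logarithm, removable |

## VI. Dirac–Born–Infeld branes

### A. The kernel

Now take $n=10$ and $p\le7$, with the type II string-frame action

$$-\mathcal T\int e^{-\Phi}\sqrt{-\det(\gamma+B+\mathcal F)}\,d^m\sigma+\mathcal T\int C\wedge e^{B+\mathcal F}.$$

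The worldsheet flux $\mathcal F$ is any smooth closed two-form with $\det(1+\mathcal F)>0$. In this section $w=\det(1+\mathcal F)^{1/2}$.

Let $h_{\mu\nu}$ be the metric perturbation, and put $e_{\mu\nu}=h_{\mu\nu}+B_{\mu\nu}$ and $\phi=\Phi-\frac14h^\mu{}_\mu$. The gauge-fixed quadratic bulk Lagrangian is

$$\frac1{2\kappa^2}\Big[-\frac14(\partial e)^2+2(\partial\phi)^2-\sum_r\frac{(\partial C_r)^2}{2\,r!}\Big].\tag{32}$$

We first treat the Ramond–Ramond forms $C_r$ as independent, and restore their duality relation in the next subsection.

The linear coupling is $\mathcal T[-\frac14wO^{\nu\mu}e_{\mu\nu}+w\phi+\langle C,J\rangle]$. Here $\langle\,,\rangle$ is the inner product on forms, and $J$ is defined by $\langle C,J\rangle d\Sigma=[C\wedge e^{\mathcal F}]_m$. The Lorentz transformation $O$ equals $(1-\mathcal F)(1+\mathcal F)^{-1}$ on the tangent space and $-1$ on the normal space. Equation (4) becomes

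$$N=\tfrac14\kappa^2\mathcal T^2\Big\{ww'\big[\operatorname{tr}(O^{-1}O')-2\big]+8\langle J,J'\rangle\Big\}.\tag{33}$$

Identify forms with elements of the Clifford algebra, generated by $\Gamma_\mu$, and let a tilde denote reversal. Then $\langle J,J'\rangle$ is the scalar part of $\tilde JJ'$, and $\tilde J=\pm e^{\mathcal F}\mathcal E$, with the exterior exponential.

A block $\mathcal F_{12}=\tan\vartheta$ contributes to $e^{\mathcal F}$ the factor

$$1+\tan\vartheta\,\Gamma_1\Gamma_2=\sec\vartheta\,\exp(\vartheta\,\Gamma_1\Gamma_2).$$

Generic $\mathcal F$ splits into such blocks over $\mathbb C$, and $\mathcal E$ implements the reflection. By continuity, $J/w$ is therefore always a Clifford lift of $\pm O^{\pm1}$. The signs are fixed by conventions and do not affect what follows.

For neighbouring points write $O^{-1}O'=e^\omega$. The scalar part of the lift of $e^\omega$ is the product of the cosines of half its rotation angles, so

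$$\langle J,J'\rangle=-ww'\det\!\big(\cosh\tfrac12\omega\big)^{1/2}.\tag{34}$$

The two expansions needed in (33) are

$$\begin{aligned}\operatorname{tr}e^\omega&=10+\tfrac12\operatorname{tr}\omega^2+\tfrac1{24}\operatorname{tr}\omega^4+O(\omega^6),\\ \det\!\big(\cosh\tfrac12\omega\big)^{1/2}&=1+\tfrac1{16}\operatorname{tr}\omega^2-\tfrac1{384}\operatorname{tr}\omega^4+\tfrac1{512}(\operatorname{tr}\omega^2)^2+O(\omega^6).\end{aligned}$$

The constant and quadratic terms cancel, as they do for flat branes [12], leaving

$$N=\frac{\kappa^2\mathcal T^2}{64}\,ww'\Big[\operatorname{tr}\omega^4-\tfrac14(\operatorname{tr}\omega^2)^2\Big]+O(\omega^6).\tag{35}$$

Now $\omega=y^a\Omega_a+O(y^2)$, where $\Omega_a=O^{-1}\partial_aO$ in Cartesian spacetime components. Hence $L_0=L_1=0$, and Wick's rule gives

$$\begin{aligned}L_2=\frac{\kappa^2\mathcal T^2}{16}\det(1+\mathcal F)\Big[&2\operatorname{tr}(\Omega_a\Omega^a\Omega_b\Omega^b)+\operatorname{tr}(\Omega_a\Omega_b\Omega^a\Omega^b)\\ &-\tfrac14(\operatorname{tr}\Omega_a\Omega^a)^2-\tfrac12\operatorname{tr}(\Omega_a\Omega_b)\operatorname{tr}(\Omega^a\Omega^b)\Big].\end{aligned}\tag{36}$$

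Indices are raised with $\gamma^{ab}$. We have used neither the equations of motion of the brane nor an expansion in $\mathcal F$.

### B. The dual field strengths

The full Ramond–Ramond field strength is self-dual [14]. In Clifford notation it is $dC\pm\Gamma\,dC$, where $\Gamma$ is the ten-dimensional volume element and $C$ is the potential used above. The second term exerts an additional force, which we now show to be finite.

The variation of the Wess–Zumino term pairs the field strength with $\delta X\wedge J$, and with the contraction of $J$ by the variation of the gauge potential. By (9), the additional force therefore has the form $\int G^{(12)}_\epsilon H\,d\Sigma'$. Exterior and interior products with a vector are combinations of left and right Clifford multiplication, and conjugation by $J$ or $J'$ maps vectors to vectors. So $H$ is a sum of scalar parts of expressions

$$\Gamma\,v_1v_2\,\tilde JJ',$$

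where $v_1,v_2$ are vectors and one of them is linear in $z$.

The product $\Gamma v_1v_2$ has components only in degrees eight and ten. The corresponding components of $\tilde JJ'$ are $O(\omega^4)$, so $H=O(y^5)$. By (10), with $d$ replaced by $d+2$, the divergences involve only $\mathcal D_kH$ with $2k\le d$. They all vanish for $p\ge4$, where $d\le5$.

The dual field strengths have degree at least $8-p$, and the brane responds only to degrees up to $p+2$. For $p\le2$ there is thus no additional force. For $p=3$ only the five-form contributes, and in the coordinates of (3)

$$H\propto\delta X\wedge\mathcal E\wedge z\wedge\mathcal E'=\pm\,\delta X\wedge\mathcal E\wedge f\wedge\partial_0f\wedge\dots\wedge\partial_3f .$$

The undifferentiated $f$ may be replaced by $f-\frac12y^a\partial_af=O(y^3)$. Hence $H=O(y^7)$, and with $d=6$ there is again no divergence.

It follows that **the linearized self-force on both the embedding and the gauge field of a D$p$-brane is finite for $4\le p\le7$, for arbitrary shape and flux.** For the D3-brane the entire divergence is the variation of

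$$\mathcal I_{\rm div}=\frac{\ln(\ell/\epsilon)}{(4\pi)^3}\int L_2\,d\Sigma,\tag{37}$$

with $L_2$ given by (36).

At $\mathcal F=0$ the kernel is the BPS kernel with $c_G=\kappa^2\mathcal T^2$, so (36) reduces to (18) and is not removable. When also $K^\mu=0$, the Gauss and Ricci equations turn the bracket in (18) into the curvature-squared invariant of Bachas, Bain and Green, Eq. (2.14) of [15], minus the Gauss–Bonnet density. The latter is topological on a D3-brane.

## VII. Discussion and conclusions

We have classified all the counterterms generated by the linearized self-interaction of an NG brane. The cancellation condition of [5] gives a finite force in codimensions two and three, and the BPS relations extend this to codimension five. Beyond that, every coupled brane with $p\ge1$ needs a four-derivative counterterm that no redefinition of its position can absorb. For D-branes, finiteness up to codimension five survives an arbitrary worldsheet flux.

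The sizes of the power divergences depend on the regularization. Averaging (8) over multiples of $\epsilon$ with a normalized weight rescales them, and a weight of variable sign can remove them. Such averaging leaves the logarithmic term unchanged. When this term is not removable it describes a classical running coupling, of the kind studied in codimension two in [16]. By (31), such running occurs for every $p\ge1$ and every even $d\ge6$, except for the ten-dimensional strings that satisfy (23).

These results hold at first order in the couplings, for minimally coupled branes with smooth embedded worldsheets. They do not address cusps, infrared convergence, or the divergences produced by nonlinear bulk interactions.
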